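# Damage that never fades: quenched Kauffman networks with equally probable signal variants at infinite time

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper has three aims. All concern Kauffman networks with $s$ equally probable signal variants and fixed (quenched) functions, followed for unlimited time. 1- For every strongly connected aperiodic wiring we prove that, with probability tending to one as $s\to\infty$, damage started at a single node never fades and covers the whole network at almost all times. This gives the limit of the degree of order. 2- For fixed $s$, including the Boolean case, and random wiring with $K\ge5\ln N$ inputs per node, we prove that damage started on a positive fraction of the $N$ nodes never fades, with probability tending to one. 3- Both results rest on an inequality valid for every wiring, which expresses the probability that two random trajectories ever merge through basin sizes and attractor lengths.

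**Keywords:** Kauffman network, damage spreading, quenched dynamics, degree of order, attractor.

## 1 Introduction - Differences with the annealed approach

Gecow (2010) studied networks with $s\ge2$ equally probable signal variants, using the annealed approximation and a simplified simulation algorithm. He found two outcomes of a small disturbance when $w=K(s-1)/s>1$. The damage either fades in the first steps, or grows until the undamaged fraction reaches the stable fixed point of $a\mapsto a^K+(1-a^K)/s$. He called the probability of the first outcome the degree of order.

His algorithm stops at the equilibrium level. That the real network keeps its damage for ever is an assumption. Here we prove it in two regimes.

### 1.1 The results in brief

A *wiring* $G$ gives each of $N$ nodes $v$ a nonempty set $I(v)$ of inputs. The table of $v$ has one entry for each element of $[s]^{I(v)}$, where $[s]=\{1,\dots,s\}$. All entries are independent and uniform in $[s]$, and they are drawn once. Synchronous updating defines a map $F$ of the state space $X=[s]^N$. We write $x(t)=F^tx$.

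Given initial states $x,y$, node $v$ is *damaged* at time $t$ if $x_v(t)\ne y_v(t)$. The damage *fades* if $x(t)=y(t)$ for some $t$, however large.

A wiring is *primitive* if it is strongly connected and aperiodic. Equivalently, for some $D$, every node can be reached from every node by a walk of exactly $D$ links. Every larger $D$ then also works.

**A. Any primitive wiring, many signal variants.**

**Theorem 1.** *For every primitive wiring $G$ there are constants $C,D$ with the following property. Let $x\ne y$ be any initial states, chosen independently of the tables, and fix $n\ge2$. With probability tending to one as $s\to\infty$:*

1. *the damage never fades;*
2. *both trajectories end on attractors of length at least $n$;*
3. *in every interval of $n$ consecutive times after time $D$, all nodes are damaged at all but $Cn/\ln n$ of these times.*

So the damaged fraction, averaged over infinite time, tends to 1 in probability. This is also the limit of the annealed equilibrium level.

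Call the set of nodes from which a cycle can be reached the *core*.

**Corollary.** *If the core is primitive, the probability that a change of one uniformly chosen node ever fades tends to $1-|\mathrm{core}|/N$ as $s\to\infty$.*

**B. Fixed number of variants, large random networks.**

**Theorem 2.** *Fix $s\ge2$ and $\beta\in(0,1]$. Let each node draw $K\ge5\ln N$ inputs independently and uniformly. Let $x$ be uniform, and obtain $y$ by redrawing each node independently with probability $\beta$. The probability that the damage ever fades tends to zero as $N\to\infty$.*

**C. An inequality for all networks.** For an attractor $\gamma$, let $\ell(\gamma)$ be its length and $b(\gamma)$ the fraction of states in its basin.

**Theorem 3.** *Let $N$, $s\ge2$ and the wiring be arbitrary, with $|I(v)|\ge K$ for all $v$. For independent uniform $x,y$,*
$$0\le \mathbb P(\text{the damage fades})-\mathbb E\sum_\gamma\frac{b(\gamma)^2}{\ell(\gamma)}\le\sqrt2\left(\frac{N^3\ln^2s}{s^K}\right)^{1/4}.$$

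Theorem 3 is proved in ch.2, Theorem 2 in ch.3 and Theorem 1 in ch.4. Three quoted results are stated in the Appendix.

### 1.2 Earlier results stop at finite time or redraw the functions

The annealed approximation is due to Derrida and Pomeau (1986). For several signal variants see Solé, Luque and Kauffman (1999). It describes the quenched network for times of order $\ln N$ (Derrida and Weisbuch, 1986; Hilhorst and Nijmeijer, 1987). Seshadhri et al. (2011) prove exponential growth of the mean damage up to time $\ln N/(4\ln K)$. They name the relation between short-run and long-run sensitivity as an open question.

Exponentially long persistence is known for the threshold contact process (Chatterjee and Durrett, 2011; Mountford and Valesin, 2013). That process receives new randomness at every step, as do the multi-state networks of Nahum and Roy (2026).

Infinite time is understood for the random map, where every node reads all nodes (Derrida and Flyvbjerg, 1987). Bastolla and Parisi (1996) carry its predictions to finite $K$ within the annealed approximation. Marcus et al. (2026) compute moments of the number of fixed points, and report that in the chaotic phase their simulations do not reach these points.

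The closest work on a fixed wiring with large $s$ is that of Gadouleau (2015). He finds the typical order of the image size of $F$ and the largest possible number of periodic states, but does not treat damage.

We know of no earlier proof that damage is permanent in a chaotic quenched network with random tables whose nodes read only a small part of the network.

### 1.3 Why infinite time needs another method

The tables have about $Ns^K$ entries, while there are $s^N$ states. An argument based on unread entries stops long before a trajectory is expected to close. Two later events must therefore be excluded in another way.

The first is capture by a short attractor. Such attractors exist, since the mean number of fixed points is exactly one. We show that their basins have bounded depth in probability, which is a statement about finitely many steps.

The second is arrival on a long attractor in the same phase. We exclude it by showing that the law of the state becomes almost invariant under a time shift. This property is inherited by all later times.

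## 2 The Phase on an Attractor Is Almost Uniform

### 2.1 Fading means the same attractor and the same phase

Let $\varphi(x)$ be the periodic state such that $F^t\varphi(x)=F^tx$ for all large $t$. Then $\varphi(Fx)=F\varphi(x)$, and the damage fades exactly when $\varphi(x)=\varphi(y)$.

Let $\mu(z)$ be the fraction of states with $\varphi(x)=z$. Given $F$, the probability of fading for independent uniform states is
$$Y=\sum_z\mu(z)^2 .$$
Let $\nu_k$ be the law of $F^kx$ for uniform $x$, given $F$. Let $\varepsilon_k$ be the total variation distance between $\nu_k$ and $\nu_{k+1}$.

**Lemma 1.** *For every $F$ and $k$, $\;0\le Y-\sum_\gamma b(\gamma)^2/\ell(\gamma)\le\varepsilon_k$.*

*Proof.* The lower bound is the Cauchy–Schwarz inequality on each attractor.

$F$ permutes the periodic states, and under $\nu_k$ the event $\varphi=F^kz$ has probability $\mu(z)$. Hence $\sum_z|\mu(z)-\mu(Fz)|\le2\varepsilon_k$. On one attractor, the largest and smallest values of $\mu$ differ by at most half of this sum. So $\mu(z)\le b(\gamma)/\ell(\gamma)+\varepsilon_k$ for $z\in\gamma$. Multiply by $\mu(z)$ and sum. ∎

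### 2.2 The entropy lost in one step bounds the change of law

The idea of bounding a shift by an entropy increment comes from the theory of random walks (Kaimanovich and Vershik, 1983). Here it is combined with overwriting a few table entries.

*Proof of Theorem 3.* Let $Z_k(x)$ be the number of states $y$ with $F^ky=F^kx$. Put $h_k=\mathbb E\ln Z_k(x)$ for uniform $x$, so that $0\le h_k\le N\ln s$. The relative entropy satisfies
$$\mathbb E\,\mathrm{KL}(\nu_{k+1}\|\nu_k)=h_{k+1}-\mathbb E\ln Z_k(Fx).\tag{1}$$

Take $F,x,x'$ independent, with $x,x'$ uniform. Overwrite the $N$ entries read by $x$ to obtain a map $F'$ with $F'x=x'$. The pair $(F',x)$ has the law of $(F,x)$. So the last term of (1) is $\mathbb E\ln Z'_k(x')$, where $Z'_k$ is computed with $F'$.

Call a state *affected* if its first $k$ steps under $F$ read an overwritten entry. Given $F$ and $x'$, each state is affected with probability at most $\eta=Nks^{-K}$. Let $\theta$ be the affected fraction of the states counted by $Z_k(x')$. Then $\mathbb E\theta\le\eta$.

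If $x'$ is unaffected and $\theta\le1/2$, then $Z'_k(x')\ge(1-\theta)Z_k(x')$, and the logarithm falls by at most $2\theta$. The remaining case has probability at most $3\eta$, and the logarithm falls by at most $N\ln s$. The mean fall is thus at most $6\eta N\ln s$, and
$$\mathbb E\,\mathrm{KL}(\nu_{k+1}\|\nu_k)\le h_{k+1}-h_k+6N^2ks^{-K}\ln s .$$

Average this over $0\le k<\lceil(s^K/N)^{1/2}\rceil$. For some $k$ the left side is at most $4N^{3/2}s^{-K/2}\ln s$. Pinsker's inequality $\varepsilon_k\le(\mathrm{KL}/2)^{1/2}$, Jensen's inequality and Lemma 1 finish the proof. ∎

Let $\ell(x)$ be the length of the attractor reached from a uniform state $x$. Theorem 3 gives, for every $L$,
$$\mathbb EY\le\mathbb P(\ell(x)\le L)+\frac1L+\sqrt2\left(\frac{N^3\ln^2s}{s^K}\right)^{1/4}.\tag{2}$$

## 3 Fixed $s$ - Random Wiring with Logarithmic Connectivity

In this chapter the assumptions of Theorem 2 hold and $N\to\infty$.

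### 3.1 Small closed sets of states are as frequent as in a random map

**Lemma 2.** *Fix $m$ and a map $g:[m]\to[m]$. The expected number of tuples of distinct states $x^1,\dots,x^m$ with $Fx^a=x^{g(a)}$ for all $a$ tends to 1.*

*Proof.* Fix a tuple, and let $R$ be the number of different entries that its states read at one node. Different nodes are independent. So the tuple satisfies the equations with a probability between $(s^{-m}\mathbb P(R=m))^N$ and $(\mathbb Es^{-R})^N$.

Two states at Hamming distance $dN$ read the same entry with probability $(1-d)^K$. Almost all tuples have all distances at least $N/4$, and $N(3/4)^K\to0$. This proves the lower bound.

For the upper bound, fix a small $\delta\le1/(12m)$. Join two states if their distance is below $\delta N$, and call the connected components *groups*. Suppose there are $j$ groups, and take the first state of each as its representative. Let $A$ be the set of nodes at which some state differs from its representative. Then $n=|A|\le m\delta N$.

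Let $dN\ge\delta N$ be the least distance between states of different groups, with $d=1$ if $j=1$. Except with probability $m^2(1-d)^K$, different groups read different entries. In that case $R\ge j$, and $R\ge j+1$ if some input lies in $A$. Therefore
$$\mathbb Es^{-R}\le s^{-j}\,\psi(n/N)\,\bigl(1+m^2s^{m+1}(1-d)^K\bigr),\qquad \psi(u)=(1-u)^K+\frac{1-(1-u)^K}{s}.$$
The function $\psi$ is the annealed map of ch.1, evaluated at $a=1-u$.

If all representatives are at distance at least $N/3$, then $d\ge1/4$, and the $N$th power of the last factor is $1+o(1)$. Otherwise this power is $e^{o(N)}$. By Hoeffding's inequality, the second case covers at most a fraction $m^2e^{-N/18}$ of the $s^{jN}$ choices of representatives. So each division into groups and each $n$ contribute at most
$$(1+o(1))\binom Nn s^{mn}\,\psi(n/N)^N ,$$
uniformly in $n$. Since the states are distinct, $n=0$ occurs only when all groups are single states. This case contributes $1+o(1)$.

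For $n\ge1$ put $z=5n\ln N/N$, so that $\psi(n/N)\le(1+e^{-z})/2$.

- If $z\le1$, this is at most $e^{-3z/8}$. The term is then at most $(s^mN^{-7/8})^n$, and these terms sum to $o(1)$.
- If $z>1$, it is at most $0.7$. For small $\delta$ we have $\sum_{n\le m\delta N}\binom Nns^{mn}\le1.4^N$, so these terms also sum to $o(1)$. ∎

### 3.2 Short attractors catch nothing, so the damage stays

*Proof of Theorem 2.* Fix $L$. Let $M_T$ be the number of states that reach an attractor of length at most $L$ after exactly $T$ steps.

The orbits of $r$ such states form an $F$-closed set of at most $r(T+L)$ states. Number its elements in order of first visit. This writes $\mathbb EM_T^r$ as a finite sum of expectations of the kind in Lemma 2. So all moments of $M_T$ have the same limits as for a uniform random map.

By (A1), $M_T$ therefore converges in law to generation $T$ of a critical Poisson branching process with $L$ ancestors on average. This process dies out, so
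$$\lim_{T\to\infty}\limsup_{N\to\infty}\mathbb P(M_T>0)=0 .$$
If $M_T=0$, the basins of these attractors contain only $M_0+\dots+M_{T-1}$ states, a number with bounded mean. Hence $\mathbb P(\ell(x)\le L)\to0$.

With probability $1-o(1)$, every node has at least $5\ln N-1$ different inputs. Since $5\ln2>3$, inequality (2), applied given the wiring, yields $\mathbb EY\to0$.

Finally apply (A2), with $\lambda=\sqrt{1-\beta}$, to the indicator of each set $\{\varphi=z\}$. For some $\eta\in(0,1]$ depending only on $s$ and $\beta$,
$$\mathbb P(\text{the damage fades}\mid F)=\sum_z\|T_\lambda 1_{\{\varphi=z\}}\|_2^2\le\sum_z\mu(z)^{1+\eta}\le Y^\eta .$$
The expectation of the right side tends to zero. ∎

## 4 Large $s$ - Every Primitive Wiring

In this chapter $G$ is fixed and primitive. The constants $C,c>0$ depend only on $G$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $s\to\infty$, with all time parameters fixed.

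### 4.1 New values and repeats

We *explore* finitely many trajectories one after another, each in order of time, and reveal an entry when it is first read. A *draw* is a revealed entry or a random initial value. A value is *new* at its first appearance at a given node. A draw whose value is not new is a *repeat*. Values at different nodes are never compared.

In an exploration of bounded length, each draw is a repeat with conditional probability $O(1/s)$. Hence
$$\mathbb P(\text{at least } j\text{ repeats})=O(s^{-j}).\tag{3}$$

If some input of $v$ had a new value one step earlier, the entry now read at $v$ is still unrevealed. So *newness passes along every link unless a repeat occurs*. In particular, if the starts are drawn independently and there is no repeat, all values are new.

### 4.2 Merging costs $\alpha$ repeats

Let $\alpha$ be the largest number of nodes covered by disjoint cycles. Its role as a minimum cut is known from Gadouleau (2015), who shows that $F$ has at most $s^\alpha$ periodic states. We give the form needed here.

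The *space-time graph* has vertices $(v,t)$ with $t\in\mathbb Z$, and links $(u,t)\to(v,t+1)$ for $u\in I(v)$. The disjoint cycles lift to $\alpha$ disjoint two-sided infinite paths, which we call *threads*.

**Lemma 3.** *Some set $\Gamma$ of $\alpha$ vertices meets every two-sided infinite path.*

*Proof.* Give the pair $(u,v)$ weight 1 if $u\in I(v)$. Give $(u,u)$ weight 0 if $u\notin I(u)$, and forbid all other pairs. The largest weight of a perfect matching is $\alpha$.

By (A3) there are integers $p(u),q(v)$ with total sum $\alpha$ such that $p(u)+q(u)\ge0$, and $p(u)+q(v)\ge1$ whenever $u\in I(v)$. Put $\Gamma=\{(u,t):-p(u)<t\le q(u)\}$.

Every two-sided infinite path has a link $(u,t)\to(v,t+1)$ with $t\le q(u)$ and $t+1>q(v)$. Then $t\ge q(v)>-p(u)$, so $(u,t)\in\Gamma$. ∎

Shift $\Gamma$ and enlarge $D$ so that $\Gamma$ lies at times $1,\dots,D-1$. Let $U$ be the set of vertices all of whose infinite backward paths meet $\Gamma$. Since every node has an output, $U$ contains all vertices with $t\ge D$.

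Each thread meets $\Gamma$ exactly once, and it stays in $U$ from there on. Indeed, any infinite backward path from a later vertex, continued forward along the thread, must meet $\Gamma$ in its backward part.

For $\omega\in[s]^\Gamma$, define a trajectory $x^\omega$ on $U$ by using $\omega$ on $\Gamma$ and the tables elsewhere. When $\omega$ is random, its values count as draws. Every true trajectory agrees on $U$ with some $x^\omega$. For $T\ge D$ put
$$\Lambda_T=\{x^\omega(T):\omega\in[s]^\Gamma\},\qquad a_T=s^{-\alpha}\,\mathbb E|\Lambda_T|\le1 .$$
Then $F^TX\subseteq\Lambda_T$ and $\Lambda_{T+1}=F\Lambda_T$. In particular $a_T$ is nonincreasing, and $\Lambda_T\subseteq\Lambda_D$ for $T\ge2D$.

**Lemma 4.** *Suppose a trajectory takes a state that has already occurred in the exploration. It makes at least $\alpha$ repeats in each of these cases:*

*(a) its start, in $X$ or in $[s]^\Gamma$, was drawn independently;*

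*(b) at some earlier time all its values were new.*

*Proof.* Each thread begins with a repeat or with a new value, and it ends with a value that is not new. By ch.4.1 it carries a repeat. The threads are disjoint. ∎

### 4.3 The images keep shrinking

**Lemma 5.** *$\limsup_{s\to\infty}a_T\le CT^{-1/6}$ for $T\ge D$.*

*Proof.* It suffices to show that, for $T\ge2D$,
$$a_T-a_{T+D}\ge ca_T^6-o(1).\tag{4}$$
The lemma then follows by summing (4) over steps of length $D$, since $a_T$ is nonincreasing.

Let $n_z$ be the number of $\xi\in\Lambda_T$ with $F^D\xi=z$. We estimate triples from above and pairs from below.

*Triples.* Since $\Lambda_T\subseteq\Lambda_D$, the sum $\sum_zn_z^3$ is at most the number of triples of elements of $[s]^\Gamma$ whose trajectories agree at time $2D$. By Lemma 4 and (3),
$$\mathbb E\sum_zn_z^3\le Cs^\alpha .\tag{5}$$

*Pairs.* A *witness* for $(\xi,\xi')$ is a pair $(\omega,\omega')$ whose exploration up to time $T$ has no repeat and ends in $(\xi,\xi')$. By (3) and Jensen's inequality, the expected number of pairs having a witness is at least $(a_T^2-o(1))s^{2\alpha}$.

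Fix such a pair and its witness. Run $\xi$ and then $\xi'$ for $D$ steps with an independent copy of the tables, and require two things:

- each draw of the second run at a vertex of $\Gamma$ equals the value of the first run at that vertex;
- every other draw differs from all earlier values and from all values of the witness.

By induction, each value of the second run is either new or equal to the value of the first run at the same vertex. So at each vertex the second run either makes a draw or reads the same entry as the first. The requirements therefore hold with probability at least $(1-o(1))s^{-\alpha}$. When they hold, the two runs agree on $\Gamma$, hence at time $D$, and they read no entry used by the witness.

Now let $\pi$ range over the possible records (entries read and their values) of two runs from $\xi,\xi'$ that agree at time $D$. The events that $F$ agrees with $\pi$ are disjoint. Each is independent of the event that $F$ has a witness avoiding the entries of $\pi$. Summing over $\pi$ and then over pairs gives
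$$\mathbb E\sum_zn_z(n_z-1)\ge(a_T^2-o(1))s^\alpha.\tag{6}$$

Finally, $|\Lambda_T|-|\Lambda_{T+D}|$ is at least the number $M$ of states $z$ with $n_z\ge2$. By Hölder's inequality, the left side of (6) is at most $(\mathbb EM)^{1/3}(\mathbb E\sum_z n_z^3)^{2/3}$. Together with (5), this gives (4). ∎

### 4.4 Different states rarely share a value, on any trajectories

Let $\mathcal G_n$ be the event that every two given initial states make at most $2N$ repeats in their first $n+D$ steps. There are $s^{2N}$ pairs of states, so (3) gives $\mathbb P(\mathcal G_n)\to1$.

**Lemma 6.** *On $\mathcal G_n$, let $S=\{x(t),y(t):0\le t<n\}$ for any $x,y$, with $|S|\ge2$. Call $\sigma\in S$ exceptional if $F^D\sigma$ and $F^D\sigma'$ agree at some node for another $\sigma'\in S$. At most $C|S|/\ln|S|$ states of $S$ are exceptional.*

*Proof.* Call a value of a node *special* if two or more of the entries read give it. Each node has at most $2N$ special values, and each is given by at most $2N+1$ of these entries.

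Let $\sigma$ be uniform in $S$, and put $V_{v,t}=(F^t\sigma)_v$. Let $p$ be the largest probability that $V_{v,t}$ is special, over all $v$ and $1\le t\le D$. The entry read at $(v,t)$ has conditional entropy at most $p\ln(2N+1)$ given $V_{v,t}$.

Recover these entries backward from $(v,D)$. By primitivity this recovers all of $\sigma$. So
$$H(\sigma\mid V_{v,D})\le Cp.\tag{7}$$

Using only $p\le1$, we get $H(V_{v,D})\ge\ln|S|-C$. If $V_{v,D}$ is special with probability $p'$, then also $H(V_{v,D})\le\ln(4N)+(1-p')\ln|S|$. Hence $p'\le C/\ln|S|$.

All but $2D$ states of $S$ lie in $F^{D-t}S$. So the same bound holds at time $t$, up to an error $2D/|S|$. Thus $p\le C/\ln|S|$.

Insert this in (7). The left side is the mean logarithm of the number of states of $S$ that give the same value $V_{v,D}$ as $\sigma$. This number is therefore at least 2 with probability at most $C/\ln|S|$. Sum over $v$. ∎

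### 4.5 Short attractors have shallow basins

**Lemma 7.** *For every fixed $L$, $\mathbb P(\ell(x)\le L)\to0$. Consequently $\mathbb EY\to0$.*

*Proof.* Choose $h=h(L)$ so large that $C(h+L)/\ln h<h-D$, with $C$ from Lemma 6.

Call a state $\xi$ *terminal* if its orbit has at most $h+L$ states and none of its values reappears later in its trajectory. By Lemma 4(b), such an orbit makes at least $\alpha$ repeats. They all occur between table entries, because the values of $\xi$ do not reappear. By (3), a given state is terminal with probability at most $C_Ls^{-\alpha}$, where $C_L$ depends only on $G$ and $L$.

Suppose that $\mathcal G_{h+L}$ holds, and that some trajectory first enters an attractor of length at most $L$ at a time $T+h$ or later. Apply Lemma 6 to the orbit of its state $h$ steps before entry. One of the first $h-D$ states $\sigma$ of this orbit is not exceptional. Then $\xi=F^D\sigma$ is terminal and lies in $\Lambda_T$.

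We count the terminal states $\xi\in\Lambda_T$ in two cases.

*Case 1: some $x^\omega$ reaches $\xi$ at time $T$ without reading any entry used by the orbit of $\xi$.* Condition on the record of that orbit. The required event then depends only on the other entries, and has probability at most $\mathbb P(\xi\in\Lambda_T)$. This is an elementary case of the inequality of van den Berg and Kesten (1985). The expected number of such $\xi$ is at most $C_La_T$.

*Case 2: there is no such $\omega$.* Take any $\omega$ with $x^\omega(T)=\xi$. Some value of $x^\omega$ before time $T$ must reappear later. Take the earliest vertex whose value reappears.

The draw giving this value is used at no other vertex, since otherwise the values of its inputs would reappear. So it is not among the entries of the orbit of $\xi$, and its value is also given by another draw.

The number of repeats equals the number of draws minus the number of different values, summed over nodes. The entries of the orbit of $\xi$ alone contribute $\alpha$ to this difference. Adding further draws never lowers it, and the draw just found, added last, raises it by one. So $x^\omega$ makes at least $\alpha+1$ repeats by time $T+h+L$. By (3), the expected number of such $\omega$ is $O(1/s)$.

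Hence, except with probability $C_La_T+o(1)$, every trajectory that ends on an attractor of length at most $L$ enters it before time $T+h$. For a uniform start this requires a repeat, which has probability $O(1/s)$.

Let $s\to\infty$ and then $T\to\infty$, using Lemma 5. The claim about $Y$ follows from (2) with $K=1$. ∎

### 4.6 One changed node is enough

Fix a node $i$. A *line* is a set of $s$ states that differ only at $i$. A *line pair* consists of a uniform state $x$ and an independent uniform point $y$ of its line. Put
$$\rho=\mathbb P(\varphi(x)=\varphi(y)\mid F).$$

**Lemma 8.** *$\mathbb E\rho\to0$.*

We join many line pairs into a walk whose two ends behave like independent states. If $\rho$ were not small, these ends would merge too often for Lemma 7.

*Proof.* **Step 1: the walk.** Put $m=4\alpha$ and $k_0=D+6mND$, and fix $k>k_0$. Given $F$, choose $x_1$ uniformly and put $z_0=F^kx_1$. For $j=1,\dots,m$:

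- choose $y_j$ uniformly on the line of $x_j$, and put $z_j=F^ky_j$;
- if $j<m$, choose $x_{j+1}$ uniformly among the states with $F^kx_{j+1}=z_j$.

In this proof the subscript $j$ numbers states, not nodes. Every $x_j$ and $y_j$ is uniform, and $(z_j)$ is a stationary reversible Markov chain with law $\nu_k$.

Keep only the transitions that preserve $\varphi$. This gives a self-adjoint operator $B$ on $L^2(\nu_k)$ with $\langle1,B1\rangle=\rho$. Since $m$ is even, the spectral theorem and Jensen's inequality give
$$\mathbb P(\varphi(z_0)=\varphi(z_m)\mid F)\ge\langle1,B^m1\rangle\ge\rho^m.\tag{8}$$
This is the path inequality of Blakley and Roy (1965).

Call a line *spread* if, at each node and each time in $[D,3k]$, no value is taken by more than $s^{2/3}$ of its states. Call the walk *regular* if:

(i) $\nu_k(z_j)\ge s^{-\alpha}$ for $0\le j\le m$;

(ii) all its lines are spread;

(iii) for each $j$ there is a time $t_j\in[D,k_0]$ such that no value of $y_j(t_j)$ appears anywhere else in the $2m$ trajectories up to time $k$.

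**Step 2: the walk is irregular with probability at most $Ca_k^{1/2}+o(1)$.**

The law $\nu_k$ is supported in $\Lambda_k$. So for every $\lambda>0$,
$$\mathbb P(\nu_k(z_j)<\lambda s^{-\alpha})\le\lambda a_k.\tag{9}$$
With $\lambda=1$ this handles (i).

In a line pair, unless $y$ makes a repeat, its new value at $i$ spreads to all nodes by time $D$. So $x$ and $y$ agree at a given node and time in $[D,3k]$ with probability $O(1/s)$. On a line that is not spread, one of these conditional probabilities is at least $s^{-2/3}$. Hence (ii) fails with probability $O(s^{-1/3})$.

For (iii), we may assume $\mathcal G_k$, and that no $y_j$ takes a value twice up to time $2k$. We exclude two more events.

First, for $l\ne j$, the state $z_l$ lies among $y_j(0),\dots,y_j(2k)$ with probability $o(1)$. If $l<j$, then $z_l$ is fixed before $y_j$ is chosen, and $z_l=y_j(t)$ implies $F^Dz_l=y_j(t+D)$. This is unlikely on a spread line. If $l>j$, apply spreadness to $z_l=y_l(k)$ instead.

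Second, $x_{j+1}(k_0)=y_j(k_0)$ has conditional probability $\nu_{k_0}(y_j(k_0))/\nu_k(z_j)\le1$. By Lemma 4(a) and (3), the numerator has mean at most $Cs^{-\alpha}$. By (9), the ratio has mean at most $\lambda a_k+C/\lambda$. Take $\lambda=a_k^{-1/2}$.

Outside these events, no other trajectory $x'$ of the walk visits any of $y_j(0),\dots,y_j(k_0)$ by time $k$. Indeed, $x'(t')=y_j(t)$ gives $x'(k)=y_j(t+k-t')$. By the first exclusion, $x'$ must be $x_{j+1}$. Then $t'=t$, because the states of $y_j$ are distinct. This contradicts the second exclusion.

Fix such an $x'$. Mark a value of $y_j$ if it is an initial value of $x'$, or if two different entries read by the two trajectories give it. At most $3N$ values are marked, and each occurs in $y_j$ only once.

Suppose $x'(t')$ and $y_j(t)$ agree at a node, where $t\in[D,k_0]$, and none of $y_j(t-D+1),\dots,y_j(t)$ contains a marked value. Then both trajectories read the same entries for $D$ steps backward from that node. So $x'(t'-D)=y_j(t-D)$, which was excluded.

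Thus each $x'$ rules out at most $3ND$ times $t$. There are $2m-1$ other trajectories, so a suitable $t_j$ remains.

**Step 3: the ends of a regular walk are spread out.** Let $W(z,z')$ be the probability, given $F$, of a regular walk with $z_0=z$ and $z_m=z'$. We claim that
$$\mathbb E\sum_{z,z'}\frac{W(z,z')^2}{\nu_k(z)\nu_k(z')}=O(1).\tag{10}$$
The sum runs over pairs of regular walks with common ends. Denote the second walk by primes, and divide the pairs into two kinds.

*Some $y'_j(t'_j)$ shares no value with the first walk.* The probability of a walk equals its probability as a sequence of $m$ independent line pairs, divided by $\prod_{0<l<m}\nu_k(z_l)$. By (i), this part of (10) is at most $s^{2m\alpha}$ times the probability that $2m$ independent line pairs form such a configuration.

The two walks form a ring of line pairs, in which neighbours merge by time $k$. Explore the ring in cyclic order, ending with $y'_j$. In each pair, take first the member that merges with the preceding pair.

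By Lemma 4(a), each of the $2m-1$ pairs after the first makes $\alpha$ repeats in its first member. The values of $y'_j(t'_j)$ are all new, and $y'_j$ must then merge with the first pair explored. By Lemma 4(b) it makes $\alpha$ more repeats. By (3), the probability is $O(s^{-2m\alpha})$, so this part is $O(1)$.

*Every $y'_j(t'_j)$ shares a value with the first walk.* Fix $F$ and the first walk, which uses $O(1)$ values. The factor $1/\nu_k(z_0)$ conditions the second walk to start at $z_0$.

On a spread line, $y'_j$ takes one of these values at a time in $[D,k]$ with conditional probability $O(s^{-1/3})$. Since $1/\nu_k(z_m)\le s^\alpha$, this part is $O(s^{\alpha-m/3})=O(1)$. This proves (10).

**Step 4: the limit.** The sum of $\nu_k(z)\nu_k(z')$ over pairs with $\varphi(z)=\varphi(z')$ equals $Y$. Combining (8), Step 2, the Cauchy–Schwarz inequality and (10), we get
$$\mathbb E\rho^m\le Ca_k^{1/2}+o(1)+O\bigl((\mathbb EY)^{1/2}\bigr).$$
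Let $s\to\infty$ using Lemma 7, and then $k\to\infty$ using Lemma 5. ∎

### 4.7 Permanent damage and the degree of order

*Proof of Theorem 1.* Permuting the values separately at each node preserves the law of $F$. So the probabilities in the theorem depend only on the set $J$ of nodes where $x$ and $y$ differ. In particular, statement 2 follows from Lemma 7.

Let $P_J$ be the orthogonal projection that averages a function on $X$ over the nodes in $J$. Redrawing these nodes in a uniform state gives damage that fades with conditional probability $\sum_z\|P_J1_{\{\varphi=z\}}\|_2^2$. For $i\in J$ this is at most $\sum_z\|P_{\{i\}}1_{\{\varphi=z\}}\|_2^2=\rho$. The redrawing changes every node of $J$ with probability $1-o(1)$. So Lemma 8 gives statement 1.

Assume statements 1 and 2 and the event $\mathcal G_n$. For any $t\ge0$, apply Lemma 6 to the initial states $x(t),y(t)$. The states $x(t),\dots,x(t+n-1)$ are distinct, so $n\le|S|\le2n$.

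If some node is undamaged at time $t+D+j$, where $0\le j<n$, then $x(t+j)$ is exceptional, because $y(t+j)\ne x(t+j)$. This happens for at most $Cn/\ln n$ values of $j$, which is statement 3. ∎

*Proof of the Corollary.* No walk of $N$ links starts outside the core, so a change there always fades. The core contains all inputs of its own nodes, so it evolves on its own. Theorem 1 applies to it. ∎

The Corollary can be compared with the network types of Gecow (2010). His regular, single-scale and scale-free networks grow by inserting each new node into existing links, and this preserves strong connectivity. If such a network is grown from a strongly connected start and is aperiodic, its degree of order tends to zero as $s\to\infty$. An Erdős–Rényi wiring typically has nodes without outputs, and then its degree of order stays positive. So the ranking he observed at small $s$, with scale-free networks more ordered than Erdős–Rényi ones, is reversed at large $s$.

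## 5 Conclusion

The first conclusion concerns the avalanche. Its permanence, assumed in the annealed approach, is now proved for the quenched dynamics in two regimes. One is every primitive wiring with $s\to\infty$, starting from a single node. The other is every fixed $s$ with $K\ge5\ln N$ random inputs, starting from any positive density of damage.

The second concerns network types. For large $s$ and a primitive core, the degree of order depends on the wiring only through the size of the core.

The third concerns what remains open:

- The case where both $s$ and $K$ are fixed and $N\to\infty$, which is the setting of Gecow's simulations, is not covered. The error term of Theorem 3 is not small there.
- Theorem 2 does not treat a single changed node, and does not give the level of the permanent damage.
- Theorem 1 identifies the level only to leading order in $s$, and gives no bound on how large $s$ must be.

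## Appendix - Quoted results

**(A1) Random maps** (Kolchin, 1986). In a uniform random map of a set whose size tends to infinity, the numbers of cycles of lengths $\ell\le L$ converge jointly to independent Poisson variables with means $1/\ell$. The trees attached to their points converge to independent branching processes with Poisson offspring of mean 1. The size of each generation has an entire generating function, so its law is determined by its moments.

**(A2) Hypercontractivity** (O'Donnell, 2014, ch.10). Let $T_\lambda$ be the Markov operator that keeps each coordinate with probability $\lambda$ and otherwise redraws it uniformly. For each $s$ and $\lambda<1$ there is $q\in[1,2)$ such that $\|T_\lambda f\|_2\le\|f\|_q$ for all $N$ and all functions $f$ on $[s]^N$, with the uniform measure.

**(A3) Assignment duality** (Egerváry; see Schrijver, 2003, ch.17). Suppose a bipartite graph with integer edge weights has a perfect matching. The largest weight of a perfect matching equals the least value of $\sum p(u)+\sum q(v)$, taken over integers such that $p(u)+q(v)$ is at least the weight of $uv$ for every edge $uv$.
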